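\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{1\!{\mathrm l}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Normability, factorisation and duality for type III Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Orlicz spaces which Labuschagne associated with a von Neumann algebra and an fns weight are shown to be Banach spaces for every Orlicz function. Their quasi-norm $\mu_1$ is equivalent to the norm he proposed, with optimal constants $1$ and $2$. We prove his factorisation conjecture and a H\"older inequality with optimal constant $2$. We also identify the K\"othe dual, which under the $\Delta_2$ condition is the Banach dual. The same results hold for the left and right Orlicz spaces. The quasi-norm $\mu_1$ is itself a norm when the fundamental function is operator monotone, but not in general.
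\end{abstract}

\maketitle
\tableofcontents

\section{Preliminaries}

Throughout, $\M$ is an arbitrary von Neumann algebra and $\nu$ is a faithful normal semifinite (fns) weight on it. The crossed product $\A$ of $\M$ by the modular group of $\nu$ acts on a Hilbert space $\mathcal H$. It carries a trace $\tau$ and a dual action $\theta$ with $\tau\circ\theta_s=e^{-s}\tau$. The density $h$ of the dual weight is nonsingular, and $\theta_s(h)=e^{-s}h$. Sums and products are formed in the algebra $\tA$ of $\tau$-measurable operators, and $\ell(x)$ is the left support of $x$. Our references for this material are \cite{Tak,Tp,FK}.

For $x\in\tA$ put $\lambda_\rho(x)=\tau(\chi_{(\rho,\infty)}(|x|))$. The singular values are determined by the rule $\mu_t(x)\le\rho\Leftrightarrow\lambda_\rho(x)\le t$. For $0<p\le\infty$, Haagerup's space $L^p(\M)$ consists of the $x\in\tA$ with $\theta_s(x)=e^{-s/p}x$ for all $s$. Its elements satisfy $\mu_t(x)=t^{-1/p}\|x\|_p$, and $L^\infty(\M)=\M$. We write $\tr$ for the canonical functional on $L^1(\M)$, and read $1/0$ as $\infty$.

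\subsection{The spaces}
Let $\psi$ be an Orlicz function, possibly infinite valued, with complementary function $\psi^*$. The fundamental functions of the Luxemburg and Orlicz norms are
$$\varphi_\psi(t)=1/\psi^{-1}(1/t),\qquad \widetilde\varphi_\psi(t)=t/\varphi_{\psi^*}(t).$$
Both are quasi-concave, and $\varphi_\psi\le\widetilde\varphi_\psi\le2\varphi_\psi$ \cite{BS}. From them Labuschagne \cite{L} constructed subspaces $L^\psi(\M)$ and $L_\psi(\M)$ of $\tA$, auxiliary spaces $S^\psi$ and $S_\psi$, and, when $\nu$ is a state, left and right Orlicz spaces. The following notation covers all of these.

\begin{definition}
A \emph{gauge of order} $\eta\in[0,1]$ is a nondecreasing function $\alpha:(0,\infty)\to(0,\infty)$ for which $\alpha'(t):=t^\eta/\alpha(t)$ is also nondecreasing. The order is part of the data, and $\alpha'$ is again a gauge of order $\eta$. We write $\alpha_s$ for the function $\alpha(e^{-s}t)/\alpha(t)$ applied to $h$. For gauges $\alpha,\beta$ put
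$$L(\alpha,\beta)=\{a\in\tA:\theta_s(a)=\alpha_sa\beta_s\mbox{ for all }s\in\R\},\qquad S(\alpha)=L(1,\alpha).$$
\end{definition}

The $\alpha_s$ are commuting positive invertible elements of $\A$. They decrease with $s$, and $\alpha_{s+t}=\alpha_t\theta_t(\alpha_s)$ and $\alpha_s\alpha'_s=e^{-\eta s}$. Each $S(\alpha)$ is a left $\M$-module.

With $\varphi=\varphi_\psi$ we have
\begin{equation}\label{ident}
\begin{gathered}
L^\psi(\M)=L(\varphi^{1/2},\varphi^{1/2}),\qquad S^\psi=S(\varphi^{1/2}),\\
L^\psi(\M;l)=L(\varphi,1),\qquad L^\psi(\M;r)=L(1,\varphi).
\end{gathered}
\end{equation}
The choice $\varphi=\widetilde\varphi_\psi$ gives the spaces with subscript $\psi$. The first identity goes back to the proof of \cite[Theorem 3.10]{L}, and serves as the definition in \cite[\S2.3]{LM2}. The others follow from \cite[Definitions 3.15 and 5.1]{L} on cancelling a nonsingular function of $h$.

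Let $\alpha,\beta$ have orders $\eta_1,\eta_2$ and let $a\in L(\alpha,\beta)$. Since $a=\alpha_s^{-1}\theta_s(a)\beta_s^{-1}$ and $\mu_t(\theta_s(a))=\mu_{e^st}(a)$, we have
\begin{equation}\label{scale}
\mu_t(a)\le(t'/t)^{\eta_1+\eta_2}\mu_{t'}(a),\qquad 0<t\le t'.
\end{equation}
As in \cite[Proposition 3.11]{L}, it follows that $\mu_1$ is a complete quasi-norm on $L(\alpha,\beta)$ which induces the topology of convergence in measure.

Labuschagne proved that the Orlicz spaces are normable when the upper Boyd index is less than $1$, with a constant depending on $\psi$ \cite[Theorems 3.13 and 5.4]{L}. He treated $L^1\cap L^\infty$ separately \cite[Theorem 4.3]{L}. He asked in \cite[\S6]{L} about normability and H\"older's inequality in general, and conjectured that the products $b^*c$ with $b,c\in S^\psi$ span a dense subspace of $L^\psi(\M)$ \cite[Conjecture 3.16]{L}. A later account of the theory is \cite{GL}. The index condition excludes $L\log(L+1)$, whose normability is doubted in \cite[\S5]{LM1}. Bekjan \cite{Be} records that duality for these spaces is unclear. He develops a duality theory for a differently defined family, attached to states and to $\Delta_2$ functions.

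\subsection{The main theorem}
Fix $\eta\in[0,1]$, a gauge $\alpha$ of order $\eta$ and a gauge $\beta$ of order $1-\eta$. Put
$$X=L(\alpha,\beta),\qquad X'=L(\beta',\alpha').$$
By \eqref{ident}, the pairs $(L^\psi(\M),L_{\psi^*}(\M))$ and $(L_\psi(\M),L^{\psi^*}(\M))$ are of the form $(X,X')$ with $\eta=1/2$. The left and right spaces correspond to $\eta=1$ and $\eta=0$. For $a\in X$ define
\begin{align*}
\|a\|_X&=\inf\Big\{\sum_{i=1}^n\mu_1(b_i)\mu_1(c_i): a=\sum_{i=1}^nb_i^*c_i,\ b_i\in S(\alpha),\ c_i\in S(\beta)\Big\},\\
\tn{a}_X&=\sup\{|\tr(bac^*)|: b\in S(\alpha'),\ c\in S(\beta'),\ \mu_1(b)\le1,\ \mu_1(c)\le1\}.
\end{align*}
Note that $bac^*\in L^1(\M)$ in the second line. The second quantity is the candidate norm of \cite[\S6]{L}. A continuous linear functional $F$ on $X$ will be called \emph{normal} (respectively \emph{singular}) if $x\mapsto F(b^*xc)$ is normal (respectively singular) on $\M$ for all $b\in S(\alpha)$, $c\in S(\beta)$.

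\begin{theorem}\label{main}
The following hold for all $\M$, $\nu$, $\alpha$ and $\beta$ as above.
\begin{enumerate}
\item The space $X$ is a Banach space under each of $\|\cdot\|_X$ and $\tn{\cdot}_X$, and
$$\|a\|_X\le\mu_1(a)\le\tn{a}_X\le2\|a\|_X.$$
In particular $\mu_1(\sum_ia_i)\le2\sum_i\mu_1(a_i)$ for every finite sum in $X$.
\item Given $\epsilon>0$, each $a\in X$ is a single product $b^*c$ with $b\in S(\alpha)$, $c\in S(\beta)$ and $\mu_1(b)\mu_1(c)\le(1+\epsilon)\mu_1(a)$.
\item The formula $\langle b^*c,g\rangle=\tr(cgb^*)$ defines a bilinear form on $X\times X'$, and $|\langle a,g\rangle|\le2\mu_1(a)\mu_1(g)$.
\item Each continuous linear functional on $X$ is uniquely the sum of a singular functional and a functional $\langle\cdot,g\rangle$ with $g\in X'$. The normal functionals on $(X,\|\cdot\|_X)$ are thereby identified isometrically with $(X',\tn{\cdot}_{X'})$.
\end{enumerate}
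The constants in {\rm(1)} and {\rm(3)} are optimal, already for the spaces $L^\psi(\M)$ and $L_\psi(\M)$ taken together.
\end{theorem}

Parts (2) and (1) are proved in Sections \ref{s:fac} and \ref{s:norm}, parts (3) and (4) in Section \ref{s:dual}, and optimality in Section \ref{s:sharp}.

\subsection{Matrices and inertia}
We freely use rectangular matrices over $\tA$. An operator from $\mathcal H\otimes K_1$ to $\mathcal H\otimes K_2$ is regarded as lying in a corner of the measurable operators of $\A\overline\otimes B(K_1\oplus K_2)$. This algebra is the crossed product for the weight $\nu\otimes\Tr$, and we keep the symbols $\tau,\theta,h,\tr,L^p$ for it. \emph{Invariant} means fixed by $\theta$. If $\theta_s(x)=xw_s$ with each $w_s$ invertible, then $\ell(x)$ is invariant.

Recall that $x^*x\le y^*y$ implies $x=Ty$ for a contraction $T$. Consequently, if $\left(\begin{smallmatrix}y_1^*y_1&-x\\-x^*&y_2^*y_2\end{smallmatrix}\right)\ge0$, then $x=y_1^*Ty_2$ for a contraction $T$. In these two statements $T$ is unique if we require $T=T\ell(y)$, respectively $T=\ell(y_1)T\ell(y_2)$.

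For self-adjoint measurable $T$ put $n_-(T)=\tau(\chi_{(-\infty,0)}(T))$.

\begin{lemma}\label{inertia}
We have $n_-(x^*Tx)\le n_-(T)$ and $n_-(T_1+T_2)\le n_-(T_1)+n_-(T_2)$. If $pT_ip\to pTp$ in measure for each projection $p$ of finite trace, then $n_-(T)\le\liminf_i n_-(T_i)$.
\end{lemma}

\begin{proof}
If $D\ge0$ and $T+D\ge0$, then $\chi_{(-\infty,0)}(T)\wedge\ell(D)^\perp=0$. So $n_-(T)$ is the least value of $\tau(\ell(D))$ over such $D$. This gives the two inequalities.

Next let $p\le\chi_{(-\infty,-2\epsilon]}(T)$ have finite trace, and put $R_i=p(T_i-T)p$. Then $-\epsilon p\ge pT_ip+(\epsilon p-R_i)$, whence $\tau(p)\le n_-(T_i)+\lambda_\epsilon(R_i)$. Take the lower limit, and then the supremum over $p$ and $\epsilon$.
\end{proof}

In applying the last assertion we use the fact that if a bounded net $x_i$ tends strongly to $0$ and $\tau(p)<\infty$, then $x_ip\to0$ in $L^2(\tau)$, and hence in measure.

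\section{Linearisation}\label{s:lin}

In general $\lambda_1(a)$ is not the trace of a function of $a$ lying in $L^1(\M)$. We shall show that, after an arbitrarily small change of gauge, it can still be computed from an element of $L^{1/N}$ for large $N$.

Behind this is the Birman--Schwinger principle; see \cite{KMS} for that principle in finite von Neumann algebras. In spirit the method is close to the spectral theory of monotone operator functions \cite{VM}. The replacement of a quasi-concave function by an equivalent Pick function, as in Lemma \ref{approx}(2), is a device from interpolation theory \cite{P}.

Given $N>0$, put
$$\kappa_x(t)=\frac{(1+x)t^N}{t^N+x}\quad(0\le x<\infty),\qquad\kappa_\infty(t)=t^N.$$
An \emph{$N$-Pick function} is a function $f=\int\kappa_x\,d\sigma(x)$, where $\sigma$ is a finite positive measure on $[0,\infty]$. By L\"owner's theorem, the $1$-Pick functions are the nonnegative operator monotone functions on $(0,\infty)$.

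\begin{lemma}\label{approx}
Let $\alpha$ be a gauge of order $\eta$.
\begin{enumerate}
\item Given $0<\epsilon<1$, for all large $N$ there is an $N$-Pick function $f$ with $(1-\epsilon)\alpha^2\le f\le\alpha^2$. It is a pointwise increasing limit of $N$-Pick functions whose measures vanish near $0$.
\item If $\eta>0$, there is a $2\eta$-Pick function $f$ with purely atomic measure such that $f/\alpha^2$ and $\alpha^2/f$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define a measure $\omega$ on $[0,\infty)$ by $\omega([0,y])=\alpha(y)^2$ for $y>0$. Let $\pi_N$ be the probability measure on $(0,\infty)$ with $\pi_N((y,\infty))=(1+y^N)^{-1}$. By Fubini's theorem,
$$f_N(t):=\int\frac{t^N}{t^N+y^N}\,d\omega(y)=\int\alpha(ty)^2\,d\pi_N(y).$$
Hence $f_N/\alpha^2$ lies between $\int\min(1,y^2)\,d\pi_N$ and $\int\max(1,y^2)\,d\pi_N$. Both bounds tend to $1$, so a constant multiple of $f_N$ serves as $f$. For the last claim, add $\delta$ to the denominator of the first integrand and let $\delta\downarrow0$.

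(2) The function $\alpha(t^{1/(2\eta)})^2$ is quasi-concave. It is therefore equivalent to its least concave majorant, which has the form $c_0+c_\infty t+\int\min(t,x)\,d\omega(x)$ for some positive measure $\omega$ on $(0,\infty)$. Move the mass of each interval $[2^n,2^{n+1})$ to $2^n$, and replace $\min(t,x)$ by $tx/(t+x)$. Each step changes the function by at most a factor $2$.
\end{proof}

Suppose that $f$ is an $N$-Pick function with measure $\sigma$, and that $f/\alpha^2$ is bounded. Put $K=L^2(\sigma)$, and let $v(t)\in K$ be the vector $x\mapsto\kappa_x(t)^{1/2}/\alpha(t)$. Then $V=v(h):\mathcal H\to\mathcal H\otimes K$ is a bounded column over $\A$, with $V^*V=(f/\alpha^2)(h)$. On $\mathcal H\otimes K$ define
$$r=\frac{x}{h^N+x},\qquad\gamma_s=\big(\I+(e^{Ns}-1)r\big)^{-1/2},$$
where $r=\I$ at $x=\infty$. Replacing $h$ by $e^{-s}h$ gives
\begin{equation}\label{cov}
\theta_s(r)=e^{Ns}r\gamma_s^2,\qquad\theta_s(\I-r)=(\I-r)\gamma_s^2,\qquad\theta_s(V)=\gamma_sV\alpha_s^{-1}.
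\end{equation}

Given two gauges $\alpha,\beta$ and two such functions with the same $N$, we work on the direct sum $K=K_1\oplus K_2$. We write $I_1,I_2$ for the coordinate projections, $r$ and $\gamma_s$ for the direct sums, and $V=I_1V$, $W=I_2W$ for the two columns. For $a\in L(\alpha,\beta)$, the self-adjoint operator $\widehat a=VaW^*+Wa^*V^*$ satisfies
\begin{equation}\label{hat}
\theta_s(\widehat a)=\gamma_s\widehat a\gamma_s,\qquad n_-(\rho-\widehat a)=\lambda_\rho(|V|a|W|)\quad(\rho>0).
\end{equation}

Call a self-adjoint measurable operator $A$ on $\mathcal H\otimes K$ \emph{covariant} if $\theta_s(A)=\gamma_sA\gamma_s$ for all $s$. Call it \emph{admissible} if, in addition, $\I-A$ has a measurable inverse and $n_-(\I-A)<\infty$. If $A$ is covariant and $n_-(\rho_0-A)<\infty$ for some $\rho_0>0$, then $A/\rho$ is admissible for all but countably many $\rho>\rho_0$. Indeed, the spectral distribution of $A$ is a finite measure on $(\rho_0,\infty)$, and we need only avoid its atoms.

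\begin{proposition}\label{lin}
Let $A$ be admissible and put $m=n_-(\I-A)$. There are a positive $z\in L^{1/N}$ with $\lambda_1(z)=m$ and a measurable $G$ such that, with $P=\ell(z)$,
\begin{gather}
\theta_s(G)=e^{-Ns/2}\gamma_s^{-1}G,\qquad r^{1/2}G=P,\qquad G^*(\I-A)G=P-z,\label{G}\\
A\le\I-r+r^{1/2}zr^{1/2}.\label{dom}
\end{gather}
\end{proposition}

\begin{proof}
Write $u=e^{Ns}$, $J=\I-A$ and $J_u=J+(u-1)r$. Then $\theta_s(J)=\gamma_sJ_u\gamma_s$, so $J_u$ is invertible and $n_-(J_u)=e^{-s}m$. Put $R_u=r^{1/2}J_u^{-1}r^{1/2}$ and $R=R_1$.

Lemma \ref{inertia} gives $n_-(R)\le m$. Applied to the identity
$$J^{-1}=J_u^{-1}+(u-1)J_u^{-1}rJ_u^{-1}+(u-1)^2J_u^{-1}r^{1/2}Rr^{1/2}J_u^{-1}$$
with $s>0$, it also gives $m\le e^{-s}m+n_-(R)$. Thus $n_-(R)=m$.

The resolvent identity yields $R-R_u=(u-1)RR_u=(u-1)R_uR$. So $\I+(u-1)R$ has inverse $\I-(u-1)R_u$, and by \eqref{cov}
$$\theta_s(R)=uR_u=uR\big(\I+(u-1)R\big)^{-1}.$$
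Let $\zeta(y)=(1-1/y)_+$ for $y\ne0$, and $\zeta(0)=0$. Then $\zeta(uy/(1+(u-1)y))=\zeta(y)/u$, and $\zeta(y)>1$ exactly when $y<0$. Hence $z=\zeta(R)$ satisfies $\theta_s(z)=z/u$ and $\lambda_1(z)=m$. In particular $z$ is measurable. Moreover $R(P-z)=P$.

Put $G=J^{-1}r^{1/2}(P-z)$. Then $r^{1/2}G=P$ and $G^*JG=P-z$. Also $J_uG=r^{1/2}(uP-z)$, and therefore
$$\theta_s(G)=u^{1/2}\gamma_s^{-1}J_u^{-1}r^{1/2}(P-z/u)=u^{-1/2}\gamma_s^{-1}G.$$

To prove \eqref{dom}, consider the row $Y=(G,\ \I-Gr^{1/2})$. We have
$$Y^*JY=(P-z)\oplus\big(J-r^{1/2}(P-z)r^{1/2}\big).$$
Since $n_-(Y^*JY)\le m=n_-(P-z)<\infty$, the second summand is positive. Thus $\I-A+r^{1/2}zr^{1/2}\ge0$. Apply $\theta_s$ and multiply on both sides by $\gamma_s^{-1}$ to get $\gamma_s^{-2}-A+r^{1/2}zr^{1/2}\ge0$. Now let $s\to-\infty$.
\end{proof}

\section{Factorisation}\label{s:fac}

Inequality \eqref{dom} leads to a factorisation through columns. The following lemma lets us return to $\tA$.

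\begin{lemma}\label{comp}
Let $p,q$ be projections in a von Neumann algebra $\N$. If $q\precsim p$ in the crossed product of $\N$ by a modular group, then $q\precsim p$ in $\N$.
\end{lemma}

\begin{proof}
Central projections of $\N$ remain central in the crossed product. By the comparison theorem we may thus assume that $p\le q$, and that $p$ is either finite or properly infinite. The crossed product is independent of the weight, up to an isomorphism fixing $\N$ \cite[II.37]{Tp}. So we may also assume that the modular group fixes $p$ and $q$.

If $p$ is finite, the corner of the crossed product under $p$ is the finite algebra $p\N p\overline\otimes L^\infty(\R)$. Then $q\precsim p\le q$ forces $q=p$.

Suppose that $p$ is properly infinite. The crossed product lies in $\N\overline\otimes B(L^2(\R))$, where $p$ and $q$ appear as $p\otimes1$ and $q\otimes1$. For a rank one projection $e_{11}$ we get $q\otimes e_{11}\precsim p\otimes1\sim p\otimes e_{11}$, as required.
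\end{proof}

The next result contains Theorem \ref{main}(2). Here the orders need not add up to $1$.

\begin{theorem}\label{fac}
Let $\alpha,\beta$ be any gauges, and let $a\in L(\alpha,\beta)$ and $\epsilon>0$. Then $a=b^*c$ with $b\in S(\alpha)$, $c\in S(\beta)$ and $\mu_1(b)\mu_1(c)\le(1+\epsilon)\mu_1(a)$.
\end{theorem}

\begin{proof}
It suffices to assume $\mu_1(a)<1$, and to find factors whose quasi-norms exceed $1$ by arbitrarily little. For $0<\epsilon<1$ and large $N$, Lemma \ref{approx}(1) gives contractions $V,W$ with $V^*V,W^*W\ge1-\epsilon$. Put $V^+=V(V^*V)^{-1}$ and $W^+=W(W^*W)^{-1}$. After dividing $a$ by a suitable $\rho\in(\mu_1(a),1)$, we may suppose that $\widehat a$ is admissible with $m\le1$.

Take $z$ from Proposition \ref{lin} and put
$$B=\begin{pmatrix}(\I-r)^{1/2}\\(2z)^{1/2}r^{1/2}\end{pmatrix},\qquad B_i=BI_i.$$
Then $\theta_s(B_i)=B_i\gamma_s$, and
\begin{equation}\label{B}
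\lambda_1(B)=n_-\big(r^{1/2}(\I-2z)r^{1/2}\big)\le\lambda_{1/2}(z)=2^{1/N}m\le2^{1/N}.
\end{equation}
Every positive $D$ satisfies $D\le2(I_1DI_1+I_2DI_2)$, so \eqref{dom} gives $\widehat a\le B_1^*B_1+B_2^*B_2$. Hence $VaW^*=B_1^*TB_2$ for a unique contraction $T=\ell(B_1)T\ell(B_2)$. By uniqueness, $T$ is invariant.

Put $Q_1=\ell(B_1\ell(V)^\perp)^\perp$ and $Q_2=\ell(B_2\ell(W)^\perp)^\perp$. By \eqref{cov} we have $\theta_s(\ell(V)^\perp)=\ell(\gamma_s^{-1}\ell(V)^\perp)$, and likewise for $W$. So $Q_1$ and $Q_2$ are invariant. From $\ell(V)^\perp B_1^*TB_2=0$ we get $TB_2=Q_1TB_2$. Repeating this argument on the right gives
$$VaW^*=B_1^*Q_1TQ_2B_2.$$

The columns $b=Q_1B_1V^+$ and $c=TQ_2B_2W^+$ thus satisfy $a=b^*c$. We also have $bV^*=Q_1B_1$. Applying $\theta_s$ gives $\theta_s(b)\alpha_s^{-1}V^*\gamma_s=bV^*\gamma_s$, that is $\theta_s(b)=b\alpha_s$. Similarly $\theta_s(c)=c\beta_s$.

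The projection $\ell(b)$ is invariant. It is equivalent to the right support of $b$, which is a projection in $\A$. By Lemma \ref{comp} there is an invariant row $w$ with $w^*w=\ell(b)$. Then $a=(wb)^*(wc)$, with $wb\in S(\alpha)$ and $wc\in S(\beta)$. By \eqref{B} and \eqref{scale}, both $\mu_1(wb)$ and $\mu_1(wc)$ are at most $2^{1/N}(1-\epsilon)^{-1/2}$.
\end{proof}

This proves \cite[Conjecture 3.16]{L}, with neither span nor closure. In particular, the space $X_{1+\infty}$ of \cite[\S4.2]{L} is all of $L_{1+\infty}(\M)$.

\begin{corollary}\label{root}
Each positive $d\in L(\alpha,\alpha)$ is of the form $b^*b$ with $b\in S(\alpha)$.
\end{corollary}

\begin{proof}
Write $d=b_1^*b_2$ with $b_1,b_2\in S(\alpha)$, and put $y=(b_1+b_2)/2$. Then $y^*y-d=|b_1-b_2|^2/4\ge0$. So $d=y^*Ty$ for a unique $T$ with $0\le T\le\ell(y)$. By uniqueness $T\in\M$, and we take $b=T^{1/2}y$.
\end{proof}

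\section{Normability}\label{s:norm}

We return to gauges of orders $\eta$ and $1-\eta$. The substantial part of Theorem \ref{main}(1) is the inequality $\mu_1(a)\le\tn{a}_X$. We first find two nests of projections between which $a$ is bounded below. Once these are fixed, the search for norming elements becomes a convex problem, to which a fixed point theorem applies.

\subsection{Two nests of projections}

\begin{proposition}\label{nest}
Let $a\in X$ with $\mu_1(a)>1$. There are projections $p,q\in\A$ with $\tau(p)=\tau(q)=m\in(1,\infty)$ and $|paq|\ge q$, such that
$$p_s=\ell(\alpha_s\theta_s(p))\quad\mbox{and}\quad q_s=\ell(\beta_s\theta_s(q))$$
decrease as $s$ increases.
\end{proposition}

\begin{proof}
Lemma \ref{approx}(1) provides a sequence of choices of $N\ge1$ and of contractions $V,W$, built from measures vanishing near $0$, along which $|V|,|W|\to\I$ strongly. Now $\lambda_1(a)>1$. By \eqref{hat} and Lemma \ref{inertia}, applied to $2\times2$ matrices, we may fix a choice with $n_-(\I-\widehat a)>1$. This number may be infinite, so we first perturb $\widehat a$.

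Choose $C>0$ with $n_-(C-\widehat a)<\infty$. Applying $\theta_s$ shows that $n_-(C\gamma_s^{-2}-\widehat a)<\infty$ for all $s$. Taking $e^{Ns}=1/(2C)$, we obtain
\begin{equation}\label{fin}
n_-\big(\tfrac12+C(\I-r)-\widehat a\big)<\infty.
\end{equation}
Let $y$ run through a net of positive contractions in $\M\overline\otimes B(K)$ which tends strongly to $\I$ and satisfies $(\nu\otimes\Tr)(y^2)<\infty$. The operators
$$A_y=\widehat a-C(\I-r)^{1/2}(\I-y^2)(\I-r)^{1/2}$$
are covariant, and $A_y\le\widehat a$. By Lemma \ref{inertia} we may fix $y$ with $n_-(\I-A_y)>1$.

As the measures vanish near $0$, we have $(\I-r)^{1/2}=h^{1/2}k$ for a bounded $k$. The closure of $yh^{1/2}$ belongs to $L^2$ \cite{GLi}. Hence $\lambda_\rho(y(\I-r)^{1/2})<\infty$ for all $\rho>0$. Together with \eqref{fin}, this gives $n_-(\frac34-A_y)<\infty$. So for some $\rho>1$, the operator $A_y/\rho$ is admissible with $m=n_-(\I-A_y/\rho)\in(1,\infty)$.

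Take $z$ and $G$ for this operator from Proposition \ref{lin}. Put
$$E=\chi_{(1,\infty)}(z),\qquad\xi=V^*GE,\qquad\zeta=W^*GE,\qquad p=\ell(\xi),\qquad q=\ell(\zeta).$$
By \eqref{cov} and \eqref{G}, $\alpha_s\theta_s(\xi)=e^{-Ns/2}V^*G\chi_{(e^{Ns},\infty)}(z)$. So $p_s$ decreases with $s$, and so does $q_s$.

Since $VV^*+WW^*\le\I$ and $\widehat a-\I\ge A_y-\rho$, we get from \eqref{G} that
$$\xi^*a\zeta+\zeta^*a^*\xi-\xi^*\xi-\zeta^*\zeta\ge EG^*(\widehat a-\I)GE\ge\rho(z-\I)E.$$
Adding $|\xi-pa\zeta|^2$ to the left side yields $\zeta^*(a^*pa-\I)\zeta\ge\rho(z-\I)E$. Thus $\zeta$ has right support $E$, so that $\tau(q)=m$. As $m$ is finite, $\zeta$ has a measurable inverse from $q$ to $E$, and it follows that $qa^*paq\ge q$. By symmetry $\tau(p)=m$.
\end{proof}

\subsection{Norming elements}
We need two standard tools. Let $p\sim q$ be projections of finite trace, and let $x\in p\tA q$ satisfy $\int_0^1\log_+\mu_t(x)\,dt<\infty$. Put
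$$\Lambda(x)=\int_0^{\tau(q)}\log\mu_t(x)\,dt\in[-\infty,\infty).$$
The corner in question will be clear from the context. Up to normalisation, $\Lambda$ is the logarithm of the Fuglede--Kadison determinant. By \cite[\S2]{HS}, the integrability condition is preserved by sums and products, $\Lambda(xy)=\Lambda(x)+\Lambda(y)$, and $\Lambda$ of a block triangular operator is the sum of its values on the diagonal blocks.

Secondly, for $d\in\tA_+$ and a projection $p$, there is a largest positive operator $[d]_p\le d$ with support under $p$. This is the shorted operator of Krein and of Anderson and Trapp \cite{AT}. Explicitly, $[d]_p=d^{1/2}\ell(d^{1/2}p^\perp)^\perp d^{1/2}$.

If $\tau(p)<\infty$, then $D\mapsto\Lambda([D]_p)$ is concave and weak* upper semicontinuous on bounded subsets of $\A_+$. To see this, note that for $D_0\in(p\A p)_+$ we have
$$\Lambda(D_0)=\inf\{\tau(yD_0-\log y-p): y\mbox{ positive and invertible in }p\A p\}.$$
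So $\Lambda$ is increasing, concave and upper semicontinuous on that cone. The claim follows because $\Lambda([D]_p)$ is its maximum over the $D_0\le D$, and bounded sets are relatively weak* compact.

\begin{proposition}\label{norming}
In the situation of Proposition \ref{nest}, there are $b\in S(\alpha')$ and $c\in S(\beta')$ with $\mu_m(b)\le1$, $\mu_m(c)\le1$ and $\|bac^*\|_1\ge m$.
\end{proposition}

\begin{proof}
The operator $paq$ has a contractive inverse $g\in q\A p$. Applying $\theta_s$ to $gaq=q$ and $pag=p$ shows that
$$g_s=\beta_s\theta_s(g)\alpha_s\in q_s\A p_s$$
is the inverse of $p_saq_s$. We have $\tau(p_s)=\tau(q_s)=me^{-s}$. Since $g_s$ is bounded and \eqref{scale} holds, $\Lambda(p_saq_s)$ is finite. The operators
$$C_s=e^{2\eta s}\alpha_s^2=(\alpha'_s)^{-2},\qquad C'_s=e^{2(1-\eta)s}\beta_s^2=(\beta'_s)^{-2}$$
increase with $s$, and
\begin{equation}\label{gs}
e^sg_s=(C'_s)^{1/2}\theta_s(g)C_s^{1/2}.
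\end{equation}
Below, each object made from $\alpha,p_s,C_s$ has a primed counterpart made from $\beta,q_s,C'_s$.

\smallskip\noindent\textbf{Step 1: a compact convex set.} Let
$$\K=\{d\in\tA_+:p_s^\perp dp_s^\perp\le p_s^\perp C_sp_s^\perp\mbox{ for all }s\in\R\},$$
with the topology of weak* convergence of all the compressions $p_s^\perp dp_s^\perp$. Put $\Omega=p_0^\perp+\sum_{n\ge1}4^n(p_{n-1}-p_n)$. This operator is measurable and commutes with every $p_s$, and $\tau(\log\Omega)<\infty$.

For $d\in\K$ and $n\ge0$ we have $\|d^{1/2}p_n^\perp\|\le e^n$. So $\|d^{1/2}\Omega^{-1}\|\le\sum_{n\ge0}(e/4)^n<4$. Since $p_s^\perp\uparrow\I$, the map $d\mapsto\Omega^{-1}d\Omega^{-1}$ is an affine homeomorphism of $\K$ onto a bounded weak* closed convex subset of $\A$. Hence $\K$ is compact.

Let $\Theta_t(d)=e^{2\eta t}\alpha_t\theta_t(d)\alpha_t$. These maps form a group of order automorphisms of $\tA$, with fixed point space $L(\alpha',\alpha')$. We have $\Theta_t(C_s)=C_{s+t}$ and $\ell(\alpha_t\theta_t(p_s))=p_{s+t}$. The latter identity gives
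$$p_{s+t}^\perp\Theta_t(d)p_{s+t}^\perp=p_{s+t}^\perp\Theta_t(p_s^\perp dp_s^\perp)p_{s+t}^\perp,\qquad[\Theta_t(d)]_{p_{s+t}}=\Theta_t([d]_{p_s}).$$
In particular $\Theta_t$ maps $\K$ continuously into itself.

\smallskip\noindent\textbf{Step 2: an invariant subset.} For $(d,d')\in\K\times\K'$ put
$$\Delta_s(d,d')=\Lambda\big([d]_{p_s}^{1/2}a[d']_{q_s}^{1/2}\big)=\tfrac12\Lambda([d]_{p_s})+\Lambda(p_saq_s)+\tfrac12\Lambda([d']_{q_s}).$$
This function is concave and upper semicontinuous, because $\Lambda([d]_{p_s})$ differs from $\Lambda([\Omega^{-1}d\Omega^{-1}]_{p_s})$ by the finite constant $2\Lambda(\Omega p_s)$.

Write $Z=[d]_{p_s}^{1/2}a[d']_{q_s}^{1/2}$. By Step 1 and the identity $\alpha_ta\beta_t=\theta_t(a)$, the operator which defines $\Delta_{s+t}(\Theta_td,\Theta'_td')$ has the same singular values as $e^t\theta_t(Z)$. Therefore
$$\Delta_{s+t}(\Theta_td,\Theta'_td')=e^{-t}\Delta_s(d,d')+tme^{-s-t}.$$
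It follows that the compact convex set
$$\mathcal C=\{(d,d')\in\K\times\K':\Delta_s(d,d')\ge m(s+1)e^{-s}\mbox{ for all }s\}$$
is invariant under each $\Theta_t\times\Theta'_t$.

\smallskip\noindent\textbf{Step 3: $\mathcal C$ is not empty.} Let $t_0<\dots<t_n$ be real numbers, and put $t_{n+1}=\infty$ and $p_\infty=q_\infty=0$. Write $E_j=p_{t_j}^\perp$ and $\pi_j=E_{j+1}-E_j$. Since $p_s\sim q_s$ and these projections are finite, we have $\pi_j\sim\pi'_j$.

We perform a Gram--Schmidt process in which the inner product changes at each step. For $0\le j\le n$ put
$$\Pi_j=(E_jC_{t_j}E_j)^{-1}E_jC_{t_j}E_{j+1},\qquad Y_j=E_{j+1}-\Pi_j,\qquad c_j=Y_j^*C_{t_j}Y_j,$$
the inverse being taken in $E_j\A E_j$. Then $Y_j=Y_j\pi_j$ and $p_{t_j}Y_j=\pi_j$. So $c_j$ is invertible in $\pi_j\A\pi_j$. Since $E_jC_{t_j}Y_j=0$, we also have
$$E_{j+1}C_{t_j}E_{j+1}=\Pi_j^*C_{t_j}\Pi_j+c_j.$$

Define $w_{-1}=0$ and $w_j=w_{j-1}\Pi_j+c_j^{1/2}\in E_{j+1}\A E_{j+1}$. The two summands have orthogonal ranges, and $w_jE_j=w_{j-1}$. As $C_s$ increases, induction gives
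$$w_j^*w_j\le E_{j+1}C_{t_j}E_{j+1}.$$
Put $w=w_n$ and $d=w^*w$. Since $wE_0=0$ and $wE_{j+1}=w_j$, we have $d\in\K$.

The operator $w$ is block triangular, with $p_{t_i}w=p_{t_i}wp_{t_i}$ and $\pi_jw\pi_j=c_j^{1/2}$. Thus $[d]_{p_{t_i}}\ge w^*p_{t_i}w$, and
\begin{equation}\label{d1}
\Lambda([d]_{p_{t_i}})\ge\sum_{j\ge i}\Lambda(c_j).
\end{equation}
Construct $d'\in\K'$ in the same way.

Now write $s=t_j$ and $t=t_{j+1}$. With respect to the decompositions $p_s=\pi_j+p_t$ and $q_s=\pi'_j+q_t$, the identity $g_saq_t=q_t$ gives
$$g_s\begin{pmatrix}\pi_j&\pi_jaq_t\\0&p_taq_t\end{pmatrix}=\begin{pmatrix}\pi'_jg_s\pi_j&0\\q_tg_s\pi_j&q_t\end{pmatrix}.$$
Hence $\Lambda(p_taq_t)-\Lambda(p_saq_s)=\Lambda(\pi'_jg_s\pi_j)$. On the other hand $\pi'_jg_s\pi_j=(Y'_j)^*g_sY_j$. So by \eqref{gs} we have $e^s\pi'_jg_s\pi_j=(c'_j)^{1/2}Tc_j^{1/2}$ for a contraction $T$. Together these facts give
$$\tfrac12\Lambda(c_j)+\tfrac12\Lambda(c'_j)+\Lambda(p_{t_j}aq_{t_j})-\Lambda(p_{t_{j+1}}aq_{t_{j+1}})\ge t_j\tau(\pi_j).$$
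Summing over $j\ge i$ and using \eqref{d1}, we obtain
$$\Delta_{t_i}(d,d')\ge\sum_{j\ge i}t_j\,m(e^{-t_j}-e^{-t_{j+1}}).$$

The right side is a lower Riemann--Stieltjes sum for $\int_{t_i}^\infty tme^{-t}\,dt=m(t_i+1)e^{-t_i}$. Choosing a fine partition with $t_n$ large, we can therefore satisfy any finitely many of the inequalities defining $\mathcal C$ to within any $\epsilon>0$. By compactness and upper semicontinuity, $\mathcal C\neq\emptyset$.

\smallskip\noindent\textbf{Step 4: a fixed point.} By the Markov--Kakutani theorem, some $(d,d')\in\mathcal C$ is fixed by all $\Theta_t\times\Theta'_t$. Corollary \ref{root} gives $d=b^*b$ and $d'=c^*c$ with $b\in S(\alpha')$ and $c\in S(\beta')$. Since $C_0=\I$, we have $\|bp^\perp\|\le1$, and so $\mu_m(b)\le1$. Likewise $\mu_m(c)\le1$.

Finally $[d]_p^{1/2}a[d']_q^{1/2}=T_1bac^*T_2$ for contractions $T_1,T_2$. Hence
$$m\le\Delta_0(d,d')\le\int_0^m\log\frac{\|bac^*\|_1}{t}\,dt=m+m\log\frac{\|bac^*\|_1}{m},$$
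which says that $\|bac^*\|_1\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Theorem \ref{fac} gives $\|a\|_X\le\mu_1(a)$.

Suppose that $\mu_1(a)>1$, and take $b,c$ from Proposition \ref{norming}. By \eqref{scale},
$$\mu_1(b)\mu_1(c)\le m^\eta m^{1-\eta}\le\|bac^*\|_1=\tr(v^*bac^*),$$
where $v\in\M$ comes from the polar decomposition of $bac^*$. As $v^*b\in S(\alpha')$, we get $\tn{a}_X\ge1$. By homogeneity, $\mu_1(a)\le\tn{a}_X$ for all $a$.

Next let $b_0\in S(\alpha)$ and $b\in S(\alpha')$. Then $bb_0^*\in L^{1/\eta}(\M)$, and
$$\|bb_0^*\|_{1/\eta}=2^\eta\mu_2(bb_0^*)\le2^\eta\mu_1(b)\mu_1(b_0).$$
The same estimate holds for $\beta$, with $1-\eta$ in place of $\eta$. H\"older's inequality in the Haagerup spaces now gives $\tn{b_0^*c_0}_X\le2\mu_1(b_0)\mu_1(c_0)$ for $c_0\in S(\beta)$. Thus $\tn{a}_X\le2\|a\|_X$.

Both quantities are evidently seminorms. Being equivalent to $\mu_1$, they are complete norms.
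\end{proof}

\section{Duality}\label{s:dual}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By Theorem \ref{fac} we may write $a=b^*c\in X$ and $g=c_1^*b_1\in X'$, with $b_1\in S(\alpha')$ and $c_1\in S(\beta')$. Since $cc_1^*\in L^{1/(1-\eta)}(\M)$ and $b_1b^*\in L^{1/\eta}(\M)$, we have
$$\tr(cgb^*)=\tr(cc_1^*\,b_1b^*)=\tr(b_1b^*\,cc_1^*)=\tr(b_1ac_1^*).$$
So the common value is independent of both factorisations, and is linear in $a$ and in $g$. By the definitions, the norm of $\langle\cdot,g\rangle$ on $(X,\|\cdot\|_X)$ is $\tn{g}_{X'}$. Part (1), applied to $X$ and to $X'$, now gives the inequality.
\end{proof}

The use of four Haagerup spaces in the next proof is adapted from the treatment of $L^1+L^\infty$ in \cite[Theorem 4.7]{L}.

\begin{proof}[Proof of Theorem \ref{main}(4)]
The functionals $\langle\cdot,g\rangle$ are normal, and we have just computed their norms. By Theorem \ref{fac}, a functional which is both normal and singular vanishes. It remains to decompose a given continuous functional $F$.

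Apply the construction of Section \ref{s:lin} to $\alpha$ alone, with $N=2\eta$ and the function of Lemma \ref{approx}(2). The column $V$ is bounded below. The operators $\gamma_s$ are diagonal, and their entries are the cocycles of the gauges $\kappa_x^{1/2}$, which have order $\eta$. Put $u_0=(\I-r)^{1/2}$ and $u_1=r^{1/2}$. If $\eta=0$, take instead $V=\gamma_s=u_0=\I$ and $u_1=0$.

In the same way $\beta$, with $N=2(1-\eta)$, gives $W,\gamma'_s,v_0,v_1$. For $j,k\in\{0,1\}$ we have
\begin{equation}\label{uv}
\theta_s(u_j)=e^{j\eta s}u_j\gamma_s,\qquad\theta_s(v_k)=e^{k(1-\eta)s}v_k\gamma'_s.
\end{equation}

Let $b\in S(\alpha)$ and suppose that $\eta>0$. A small positive multiple of $Vb^*bV^*$ is admissible. By \eqref{dom} we can write $bV^*=T\binom{u_0}{z^{1/2}u_1}$ with $T$ bounded, and $T$ may be taken invariant by uniqueness. Treating $c\in S(\beta)$ similarly, we obtain
\begin{equation}\label{split}
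bV^*=b_0u_0+b_1u_1,\qquad cW^*=c_0v_0+c_1v_1,
\end{equation}
with rows $b_j\in L^{1/(j\eta)}$ and $c_k\in L^{1/(k(1-\eta))}$. For a gauge of order $0$ this decomposition is trivial.

Put $1/p_{jk}=j\eta+k(1-\eta)$. Consider the quadruples of rectangular matrices $y_{jk}\in L^{p_{jk}}$ for which $\sum u_jy_{jk}v_k=VaW^*$ with some $a\in X$. They form a subspace of the Banach space $\bigoplus L^{p_{jk}}$, on which $a$ is a continuous linear function of $(y_{jk})$. By the Hahn--Banach theorem we have on this subspace
\begin{equation}\label{HB}
F(a)=\sum_{j,k}\tr(g_{kj}y_{jk})+\sum_{j,k}\omega_{jk}(y_{jk}).
\end{equation}
Here $g_{kj}$ lies in the Haagerup space conjugate to $L^{p_{jk}}$. The functional $\omega_{jk}$ is singular if $p_{jk}=\infty$, and zero otherwise.

We claim that
\begin{equation}\label{rel}
g_{k0}u_1=g_{k1}u_0,\qquad v_1g_{0j}=v_0g_{1j}.
\end{equation}
Fix $k$, and fix a diagonal position of $\gamma_s$, with gauge $\delta$ say. For $w\in S(\delta')$, let $H$ be the column with $w^*$ in that position and zeros elsewhere. By \eqref{uv}, $u_1H\in L^\infty$ and $u_0H\in L^{1/\eta}$. Given $x\in\M$ and a row $\xi\in L^{p_{0k}}$, put
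$$y_{0k}=u_1Hx\xi,\qquad y_{1k}=-u_0Hx\xi,$$
and let the other two components vanish. This quadruple corresponds to $a=0$. The two sums in \eqref{HB} are respectively normal and singular in $x$, so each of them vanishes. As $\xi$ is arbitrary, $(g_{k0}u_1-g_{k1}u_0)H=0$.

By \eqref{uv}, each entry $y$ in the chosen column of $g_{k0}u_1-g_{k1}u_0$ belongs to $L(t^{(1-k)(1-\eta)},\delta)$. We regard the first gauge as having order $1-\eta$. We have shown that $yw^*=0$ for all $w\in S(\delta')$. Hence $\tn{y}=0$, and $y=0$ by part (1). This proves the first relation in \eqref{rel}. The second follows by symmetry.

Put $\Gamma=\sum v_kg_{kj}u_j$. Since $u_0^2+u_1^2=\I$ and $v_0^2+v_1^2=\I$, the relations \eqref{rel} give $v_k\Gamma u_j=g_{kj}$ for all $j,k$. Applying $\theta_s$ to these four identities shows that $\gamma'_s\theta_s(\Gamma)\gamma_s=e^{-s}\Gamma$. So $g=W^*\Gamma V$ belongs to $X'$, by \eqref{cov}.

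Finally let $a=b^*xc$ with $x\in\M$. By \eqref{split} we may take $y_{jk}=b_j^*xc_k$. The first sum in \eqref{HB} becomes
$$\sum_{j,k}\tr(xc_kv_k\Gamma u_jb_j^*)=\tr(xcgb^*)=\langle a,g\rangle,$$
and the second sum is singular in $x$. Thus $F-\langle\cdot,g\rangle$ is singular.
\end{proof}

\begin{corollary}\label{delta}
Suppose that $\psi$ is finite valued and that $\psi(2t)\le k\psi(t)$ for some $k$ and all $t$. If $\nu$ is finite, it suffices to assume this for large $t$. Then, isometrically,
$$(L^\psi(\M),\|\cdot\|_X)^*=(L_{\psi^*}(\M),\tn{\cdot}_{X'}).$$
Similarly $L_\psi(\M)^*=L^{\psi^*}(\M)$. If both $\psi$ and $\psi^*$ satisfy the hypothesis, these spaces are reflexive.
\end{corollary}

\begin{proof}
The hypothesis gives $\varphi_\psi(t/k)\le\varphi_\psi(t)/2$, either for all $t$ or for all $t$ up to some $t_0$. Put $E=\I$ in the first case and $E=\chi_{(0,t_0]}(h)$ in the second. Then $\tau(E^\perp)<\infty$. Moreover $\|\alpha_sE\|\to0$ as $s\to\infty$, both for $\alpha=\varphi_\psi^{1/2}$ and for $\alpha=\widetilde\varphi_\psi^{1/2}$.

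Let $b\in S(\alpha)$ and $\rho>0$. For large $s$,
$$e^{-s}\lambda_\rho(b)=\lambda_\rho(b\alpha_s)\le\lambda_\rho(b\alpha_sE)+\tau(E^\perp)<\infty.$$
So there are projections $p$ of finite trace with $\|p^\perp b\|$ arbitrarily small. It follows that $x_ib\to0$ in measure whenever $x_i\downarrow0$ in $\M$. Hence every continuous functional is normal, and Theorem \ref{main}(4) applies.
\end{proof}

For example, $L^{\cosh-1}(\M)$ is always the Banach dual of $L_{(\cosh-1)^*}(\M)$. Up to an equivalent Orlicz function, the latter is the space $L\log(L+1)$ considered in \cite{LM1}.

\section{The triangle inequality and the optimal constants}\label{s:sharp}

For a natural class of fundamental functions, no renorming is needed.

\begin{theorem}\label{opmon}
If $\alpha^2$ and $\beta^2$ are operator monotone, then $\mu_1$ is a norm on $L(\alpha,\beta)$. In particular, $\mu_1$ is a norm on $L^\psi(\M)$ whenever $\psi^{-1}$ is operator monotone.
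\end{theorem}

\begin{proof}
Use Section \ref{s:lin} with $N=1$ and the $1$-Pick functions $\alpha^2,\beta^2$. Then $V$ and $W$ are isometries. Let $a=ta_1+(1-t)a_2$, where $0<t<1$ and $\mu_1(a_i)<\rho_0<1$. Then $\lambda_{\rho_0}(a)\le2$, so $\widehat a/\rho$ is admissible for some $\rho\in(\rho_0,1)$.

With $z,G,P$ as in Proposition \ref{lin}, put $Z_i=G^*(\widehat a_i/\rho-\I+r)G$. By \eqref{cov} and \eqref{G}, we have $Z_i\in L^1$ and $P-Z_i=G^*(\I-\widehat a_i/\rho)G$. Hence
$$\tr(Z_i)\le\tr((Z_i)_+)=n_-(\I-Z_i)\le n_-(P-Z_i)\le\lambda_\rho(a_i)\le1.$$
Since $z=tZ_1+(1-t)Z_2$, we get $\lambda_\rho(a)=\tr(z)\le1$. So the open unit ball of $\mu_1$ is convex. For the last statement, note that $1/\psi^{-1}(1/t)$ is operator monotone if $\psi^{-1}$ is.
\end{proof}

This covers $\psi(t)=e^t-1$. It also covers $\psi(t)=\cosh t-1$, whose inverse is $\log(1+u+\sqrt{u(u+2)})$.

In the two examples below, $\psi$ equals $t$ on $[0,1]$ and $\infty$ beyond. So $\varphi_\psi(t)=\max(1,t)$ and $\widetilde\varphi_{\psi^*}(t)=\min(1,t)$. For semifinite $\M$ we identify $\A$ with $\M\overline\otimes L^\infty((0,\infty),du)$. Then $h=D/u$, where $D$ is the density of $\nu$ with respect to the trace.

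\begin{example}\label{ex1}
Let $\M=L^\infty[0,1]$ with the Lebesgue integral. The element $a_f=f\min(1,h)$ of $L_{\psi^*}(\M)$ has
$$\lambda_\rho(a_f)=\rho^{-1}\int_{|f|>\rho}|f|.$$
Divide $[0,1]$ into $n\ge2$ equal intervals. Let $f_j$ equal $n$ on the $j$th interval and $1$ elsewhere. Then $\mu_1(a_{f_j})=1$. The average of the $f_j$ is the constant $2-1/n$, so
$$\mu_1\Big(\sum_ja_{f_j}\Big)=(2-1/n)\sum_j\mu_1(a_{f_j}).$$
Next, $g=\max(1,h)\in L^\psi(\M)$ has $\mu_1(g)=1$, while $\langle a_{f_j},g\rangle=\int f_j=2-1/n$. Letting $n\to\infty$, we also get $\tn{g}=2$.

Thus no occurrence of the constant $2$ in Theorem \ref{main} can be lowered. The other two inequalities in part (1) are equalities on $L^1(\M)$. This completes the proof of that theorem.

The Orlicz norm of $f_j$ is $2-1/n$. So even for a trace it may differ from $\mu_1$, which answers the first question of \cite[\S6]{L}.
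\end{example}

When $\nu$ is a trace, $\mu_1$ is the Luxemburg norm on $L^\psi(\M)$ \cite[Corollary 2.3]{L}. For other weights it need not be a norm.

\begin{example}\label{ex2}
Let $\M=M_2(\mathbb C)$, $D={\rm diag}(1/3,1)$ and $B(u)=\min(u,D)$. For a positive matrix $x$, the function $a_x(u)=B(u)^{-1/2}xB(u)^{-1/2}$ belongs to $L^\psi(\M)$. The quantity $\lambda_1(a_x)$ is the integral over $u>0$ of the number of positive eigenvalues of $x-B(u)$. Take
$$x_1=\frac13\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad x_2=\frac1{12}\begin{pmatrix}1&3\\3&9\end{pmatrix},\qquad x=\frac{x_1+x_2}2=\frac1{24}\begin{pmatrix}5&3\\3&17\end{pmatrix}.$$

For $x_1$ the number of positive eigenvalues drops by one at $u=1/3$ and at $u=2/3$. For $x_2$ it is $1$ on $(0,1)$ and $0$ afterwards. So $\lambda_1(a_{x_i})=1$, and $\mu_1(a_{x_i})\le1$.

For $x$ it drops at $u=(11-3\sqrt5)/24$ and at $u=20/24$. Thus $\lambda_1(a_x)=(31-3\sqrt5)/24>1$, and $\mu_1(a_x)>1$.
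\end{example}

\section{Open questions}

Example \ref{ex1} shows that the constant $2$ in $\mu_1(\sum a_i)\le2\sum\mu_1(a_i)$ is optimal for the spaces $L_\psi(\M)$. For the spaces $L^\psi(\M)$ alone, Example \ref{ex2} shows only that the best constant in this inequality lies in $(1,2]$. We have not determined it. Nor do we know exactly which fundamental functions make $\mu_1$ a norm for every $(\M,\nu)$, or whether $\epsilon=0$ is always possible in Theorem \ref{fac}.

\end{document}
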